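# A Two-Stage Construction of Nearly Optimal Flash Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*— A flash code keeps $k$ information bits in $n$ cells with $q$ levels each, and records every change of a bit by raising cell levels. If it can always record $t$ changes, its *write deficiency* is $n(q-1)-t$. Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi constructed, for $n\geqslant k^2$, flash codes of deficiency $O(qk\log k)$ when $q\geqslant\log_2 k$ and $O(k\log^2 k)$ for smaller $q$. Their construction passes through $\lceil\log_2 k\rceil$ stages and stacks the index tables of successive stages in shared cells. We give a simpler proof of their theorem. It uses one encoding rule, run first on large blocks and then on small blocks, and it needs no index tables. The resulting code is explicit and has deficiency $O(qk\log k)$ for every $q\geqslant 2$ and every $n$. For fixed $q$, this also improves the earlier bound by a factor of order $\log k$.

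## I. Introduction

A cell of a flash memory holds one of $q$ charge levels, numbered $0,1,\ldots,q-1$. Any single cell can be moved to a higher level. The only way down is to erase a large number of cells at once, which is slow and wears out the device. One therefore looks for representations of data that survive many updates between erasures.

**Flash codes**, also called floating codes, were introduced for this purpose by Jiang, Bohossian, and Bruck [2]. They extend the write-once memory codes of Rivest and Shamir [6]. An $(n,k,t)_q$ flash code keeps $k$ bits in $n$ cells and handles any $t$ successive **writes** without an erasure, where a write flips one bit. Each write uses at least one of the $n(q-1)$ available level increments. The shortfall $n(q-1)-t$ is the **write deficiency** of the code, and we denote its minimum over all codes by $\delta_q(n,k)$. It is shown in [2] that

$$\delta_q(n,k)\;\geqslant\;\tfrac12(q-1)\min\{n,k-1\}. \qquad (1)$$

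On the constructive side, Jiang and Bruck [3] divided the bits into groups and used index cells to record where each group is stored. The deficiency of their codes grows with $n$. Yaakobi, Vardy, Siegel, and Wolf [10] obtained $O(qk^2)$, independently of $n$. Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi [5, Theorem 3] then proved that

$$\delta_q(n,k)\;=\;O\bigl(\max\{q,\log_2 k\}\,k\log k\bigr)\qquad\text{for } n\geqslant k^2. \qquad (2)$$

The same proof appears in the longer paper [9]. Later work by Suzuki and Wadayama [7], Kaji [4], and Tan and Kaji [8] concentrates on average performance, in the last case with codes built from small blocks. We know of no other proof of (2).

The construction in [5] starts with blocks of $k$ cells. Each block reveals which bit it stores through the cyclic order in which its cells are filled. The blocks are then halved repeatedly. Since a shorter block cannot identify one bit out of $k$ in this way, every halving calls for a new table of indices, which must be kept in step with the blocks that are not yet full. Finally, the tables are stacked in common cells to reduce their cost.

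In this paper, we pass directly from blocks of about $k$ cells to blocks of $b\approx\log_2 k$ cells. A block of $b$ cells can still identify one bit out of $b$, so it only remains to say which *group* of $b$ bits the block serves. In Section III, we do this by converting an occasional block into a *marker*, which assigns the blocks after it to a group. A group that runs out of space takes half the space of the richest group, at the cost of one marker. In Section IV, we run this scheme twice. The second run has about $k/b$ groups, each of which gives up space $O(\log k)$ times, so $O(k)$ markers suffice. This yields Theorem 3:

$$\delta_q(n,k)\;=\;O(qk\log k)\qquad\text{for all } q\geqslant 2,\ k\geqslant 2,\ n\geqslant 1, \qquad (3)$$

with an absolute implied constant. In particular, (2) follows.

Several ingredients are borrowed. The cyclic filling order comes from [5], as do the ideas of continuing on smaller blocks and of recording changes relative to a saved copy of the data. Reading the filling order from differences of adjacent cells follows [7]. Grouping the bits goes back to [3]. Taking half of another party's supply is the "steal-half" rule of load balancing; see, for example, [1]. Our contribution is to combine these by means of markers, so that the recursion and the tables become unnecessary. The proofs below do not rely on any cited result.

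## II. Preliminaries

Let $\mathcal A_q=\{0,1,\ldots,q-1\}$. A flash code consists of a ***decoding map*** $\mathcal D\colon\mathcal A_q^n\to\{0,1\}^k$ and an ***encoding map*** $\mathcal E\colon\{0,\ldots,k-1\}\times\mathcal A_q^n\to\mathcal A_q^n\cup\{\mathsf E\}$, where $\mathsf E$ is a request for an erasure. The memory starts in the all-zero state, which decodes to the all-zero vector. A write to bit $i$ in state $\boldsymbol x$ produces $\boldsymbol y=\mathcal E(i,\boldsymbol x)$. Unless $\boldsymbol y=\mathsf E$, we require that $\boldsymbol y\geqslant\boldsymbol x$ in every coordinate and that $\mathcal D(\boldsymbol y)$ be $\mathcal D(\boldsymbol x)$ with bit $i$ flipped. We specify the two maps only on states that can be reached.

**Definition.** *A flash code $\mathbb C$ **guarantees $t$ writes** if no sequence of at most $t$ writes, applied from the initial state, produces $\mathsf E$. Its **deficiency** is $\delta(\mathbb C)=n(q-1)-t$ for the largest such $t$.*

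A ***block*** is a set of consecutive cells, and its ***parity*** is the sum of its levels modulo $2$. A block is ***empty*** if every level in it is $0$, and ***full*** if every level in it is $q-1$. Throughout, $q\geqslant2$ and $k\geqslant 2$.

## III. Flash Codes with Markers

Fix an even integer $b\geqslant4$ such that $g=\lceil k/b\rceil$ satisfies $g\leqslant 2^{b-4}$. Write each bit index as $i=\gamma b+j$, with $0\leqslant\gamma<g$ and $0\leqslant j<b$, and call $\gamma$ the ***group*** of bit $i$. The memory is a row of blocks of $b$ cells each, and the cells of a block are numbered modulo $b$. Besides empty and full blocks, two kinds of block occur.

▶ *Active blocks.* To fill a block *in order $j$* is to raise cell $j$ one level at a time until it reaches $q-1$, then to do the same with cell $j+1$, and so on cyclically. A block that is partway through this process, neither empty nor full, is ***active of type $j$***.

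▶ *Markers.* The ***marker for group $\gamma$*** is the block with levels $0,1,0,1$ followed by the $b-4$ binary digits of $\gamma$.

These blocks can be told apart. Call $j$ an *ascent* of a block $(x_0,\ldots,x_{b-1})$ if $x_{j-1}<x_j$. An active block of type $j$, read cyclically from cell $j$, is nonincreasing and nonconstant, so $j$ is its only ascent. A marker has at least two ascents, while empty and full blocks have none.

The markers cut the row into ***segments***. The blocks of a segment are ***owned*** by the group named in the marker at its left end, and the initial segment is owned by group $0$. An active block of type $j$ owned by group $\gamma$ ***represents*** bit $\gamma b+j$. The ***reserve*** of a group is the number of empty blocks it owns. All of this can be read from the current state.

**Decoding map $\mathcal D_b$:** A bit equals the parity of the block that represents it, or zero if there is no such block.

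```
(v_0, ..., v_{k-1}) = (0, ..., 0);
for (each active block X)
{ i = b*owner(X) + type(X);  v_i = parity(X); }
```

**Encoding map $\mathcal E_b$:** A write to bit $i=\gamma b+j$ is handled as follows. Blocks are counted from the left, and ties go to the lowest-numbered group.

```
1  if (some active block X represents bit i)
2  { raise X by the next step of order j;  return; }
3  if (reserve(γ) == 0)
4  { β = the group with the largest reserve;  e = reserve(β);
5    if (e ≤ 1) return E;
6    turn the ⌈e/2⌉-th empty block of β into the marker for γ; }
7  raise cell j of the first empty block of γ to level 1;
```

**Example.** Let $q=2$, $k=12$, and $b=6$, and start with five empty blocks. Five successive writes give the following states, with the marker in bold.

| Bit written | Block 1 | Block 2 | Block 3 | Block 4 | Block 5 |
|---|---|---|---|---|---|
| 2 | 001000 | 000000 | 000000 | 000000 | 000000 |
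| 11 | 001000 | 000000 | **010101** | 000001 | 000000 |
| 11 | 001000 | 000000 | **010101** | 100001 | 000000 |
| 2 | 001100 | 000000 | **010101** | 100001 | 000000 |
| 6 | 001100 | 000000 | **010101** | 100001 | 100000 |

At the second write, group $1$ has no reserve and takes the last two blocks from group $0$. In the final state, bit $6$ equals one and all other bits equal zero. □

Call a state ***clean*** if each of its blocks is empty or full. A clean state decodes to the zero vector. We allow the scheme to start from any clean state.

**Theorem 1.** *Starting from a clean state, every write for which $\mathcal E_b$ does not return $\mathsf E$ flips the requested bit and no other. No bit is ever represented by more than one block.*

*Proof.* We use induction on the number of writes, and maintain two further properties, both true in a clean state:

**P1.** The empty blocks of each group lie in a single segment.

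**P2.** Within a segment, every active block precedes every empty block.

Line 2 changes the parity of the block that represents bit $i$. If the block stays active, this flips the bit. If it becomes full, its parity was odd, because $b(q-1)$ is even. The bit then goes from $1$ to its default value $0$, as required. Properties P1 and P2 are unaffected.

Line 6 splits a segment of $\beta$ at an empty block and gives the right-hand part to $\gamma$. By P2, that part contains no active block, so every active block still represents the same bit. By P1, it contains exactly $\lfloor e/2\rfloor\geqslant1$ empty blocks, so line 7 can be carried out. Since $\gamma$ had no other empty blocks, P1 persists. Both parts inherit P2.

Line 7 is reached only if no block represents bit $i$, so that the bit is $0$. It creates a block of parity $1$ that represents bit $i$. This was the first empty block of its segment, so P1 and P2 persist. ∎

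**Theorem 2.** *Suppose the scheme starts from a clean state with at most $M$ empty blocks, where $M\geqslant1$. When $\mathcal E_b$ returns $\mathsf E$, the number of blocks that are not full is at most*

$$k+g+g\log_2 M. \qquad (4)$$

*Proof.* At most $k$ blocks are active, by Theorem 1. At most $g$ are empty, by line 5. It remains to count the markers.

Call the group $\beta$ in line 6 the *donor*. A reserve grows only in line 6, where it goes from zero to at most half of the largest reserve. In particular, the largest reserve never increases. Now suppose that $\beta$ donates when its reserve is $e$, which is then the largest reserve. It is left with at most $e/2$ empty blocks, and any later gain brings it to at most $e/2$. Hence the reserve of $\beta$ at least halves from each of its donations to the next. A donor's reserve lies between $2$ and $M$, so each group donates at most $\log_2M$ times. Thus there are at most $g\log_2M$ markers. ∎

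## IV. Two-Stage Construction

The bound (4) depends on the size of the memory only through $M$. To remove this dependence, we first run the scheme with blocks so large that there is only one group. This run creates no markers, and it will leave at most $k^2$ empty small blocks for the second run.

Let $b$ be the least even integer with $b\geqslant\log_2k+4$, and put

$$g=\lceil k/b\rceil,\qquad K=gb.$$

Then $g\leqslant k\leqslant2^{b-4}$ and $k\leqslant K<k+b$. Section III therefore applies both to block size $b$, with $g$ groups, and to block size $K$, with one group.

Assume for now that $n>k$. Set aside one ***flag cell*** and $k$ ***copy cells***. Divide the other cells into ***large blocks*** of $K$ cells, leaving at most $K-1$ cells unused. Each large block consists of $g$ ***small blocks*** of $b$ cells. The code $\mathbb C$ operates as follows.

**First stage (flag $0$):** Use $\mathcal D_K$ and $\mathcal E_K$ on the large blocks. When $\mathcal E_K$ returns $\mathsf E$, perform the transition below and hand the pending write to the second stage.

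**Transition procedure:** Store the current information vector in the copy cells, and raise the flag to $1$. Make every nonempty small block full.

**Second stage (flag $1$):** Encode with $\mathcal E_b$ on the small blocks, and request an erasure when it does. To decode, add the output of $\mathcal D_b$ to the contents of the copy cells, modulo $2$.

The transition leaves the small blocks in a clean state, so it does not change the decoded vector. No step lowers a level. By Theorem 1, $\mathbb C$ is a flash code. For $n\leqslant k$, let $\mathbb C$ be the trivial code that always returns $\mathsf E$.

**Theorem 3.** *For all $q\geqslant2$, $k\geqslant2$, and $n\geqslant1$, the code $\mathbb C$ satisfies*

$$\delta(\mathbb C)\;\leqslant\;5(q-1)Kb\;=\;O(qk\log k). \qquad (5)$$

*Proof.* If $n\leqslant k$, then $\delta(\mathbb C)=n(q-1)$ and the inequality is immediate. Let $n>k$, and consider any sequence in which $t$ writes succeed and the next one produces $\mathsf E$.

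The first stage has only one group. It therefore creates no markers, and it ends only when no large block is empty. At that point all large blocks are full, except for at most $k$ active ones. Hence the second stage starts with at most $kg\leqslant k^2$ empty small blocks.

The transition alters at most two small blocks in each active large block: the one containing the cell raised first, and the one containing the cell raised last. Indeed, any other small block occupies consecutive places in the filling order, all before or all after the cell raised last, and so it is full or empty. Thus at most $2k$ small blocks are altered.

Call a small block *good* if the transition did not alter it and it is full when $\mathcal E_b$ returns $\mathsf E$. By Theorem 2 with $M=k^2$, and since $\log_2k\leqslant b-4$, the number of small blocks that are not good is at most

$$2k+\bigl(k+g+2g(b-4)\bigr)\;\leqslant\;5K-7g.$$

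At most $(k+1)+(K-1)\leqslant2K$ cells lie in no block. Altogether, the number of cells outside the good blocks is at most

$$(5K-7g)\,b+2K\;\leqslant\;5Kb.$$

A marker never becomes full, so every level increment in a good block was made by line 2 or line 7 of the encoding map, in one of the two stages. Each successful write executes exactly one of these lines, which raises one cell by one level. It follows that $t\geqslant(q-1)(n-5Kb)$, proving the inequality in (5). Finally, $b<\log_2k+6$ and $K<k+b$ give $Kb=O(k\log k)$. ∎

**Remark.** Theorem 3 contains both cases of [5, Theorem 3], since $qk\log k=O(k\log^2k)$ when $q<\log_2k$. For $n\geqslant k$, it is within a factor $O(\log k)$ of the lower bound (1) for every $q$, including $q=2$. We have not optimized the constant in (5), and for $q\geqslant\log_2k$ the construction of [5] has a smaller leading constant.
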